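\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\Aff{\mathbb{A}}
\newcommand\cH{\mathcal{H}}
\newcommand\cR{\mathcal{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\tY{\widetilde{Y}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\Span}{span}
\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

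\begin{document}

\title{Determinantal Multiples and the Local Lax Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Generalized Lax Conjecture is now known to be false. We show that it can
fail only at boundary points that are singular or have a direction of zero
curvature. Let $h$ be any hyperbolic polynomial and let $D$ be a compact subset
of its closed hyperbolicity cone that contains no such point. Then $h$ divides
the determinant of a definite symmetric pencil that is positive semidefinite on
$D$. The size of the pencil is bounded in compact families, however the
singularities of $h$ vary. In particular, every hyperbolic polynomial has a
determinantal multiple which describes its cone up to an error $\epsilon$ and
whose degree depends only on $\epsilon$, the degree of $h$ and the number of
variables. The proof combines resolution of singularities with a Hermitian
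Positivstellensatz.
\end{abstract}

\maketitle

\section{Introduction}
Let $V=\R^{n+1}$, let $e\in V$, and let $h$ be a real form of degree $d$ on $V$
with $h(e)=1$. One calls $h$ \textit{hyperbolic with respect to} $e$ if
$t\mapsto h(x-te)$ has only real roots for every $x\in V$. These roots
$\lambda_1(x)\le\dots\le\lambda_d(x)$ are the \textit{eigenvalues} of $x$, and
\[C_h=\{x\in V:\ \lambda_1(x)\ge0\}\]
is the \textit{hyperbolicity cone}. It is convex \cite{Gar}. The basic example
is $h=\det A$, where $A(x)=x_0A_0+\dots+x_nA_n$ is a pencil of real symmetric
matrices with $A(e)=I$. We then speak of a \textit{definite determinantal
representation}, and the cone $\{x: A(x)\succeq0\}$ is called
\textit{spectrahedral}.

In three variables there are no other examples, by the theorem of Helton and
Vinnikov \cite{HV}. In more variables, not even a power of $h$ need have a
definite determinantal representation \cite{Bra11}. For semidefinite
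programming only the cone matters, which led to the \textit{Generalized Lax
Conjecture}.

\begin{Conjecture*}
For every hyperbolic polynomial $h$ there is a hyperbolic polynomial $q$ such
that
\begin{enumerate}[(i)]
\item $q\cdot h$ has a definite determinantal representation, and
\item $C_h\subseteq C_q$.
\end{enumerate}
\end{Conjecture*}

The following results are the closest to ours.
\begin{itemize}
\item Kummer \cite{Kum} obtained (i) for polynomials without real
singularities.
\item Kummer and Netzer \cite{KN} recently obtained (i) and (ii) under the same
hypothesis.
\item If only the nonzero boundary points of $C_h$ are assumed to be smooth,
then $C_h$ is a projection of a spectrahedral cone \cite{NS}.
\item The conjecture holds for several special families, such as elementary
symmetric polynomials \cite{Bra14}, cubics in five variables \cite{Net} and
mixed determinants \cite{Sra}.
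\item The conjecture fails for a polynomial of degree $16$ in $23$ variables
\cite{OA1}. Some hyperbolicity cones are not even projections of spectrahedral
cones \cite{OA2}.
\end{itemize}

This raises the question of how much of the conjecture is true for an
\textit{arbitrary} hyperbolic polynomial. We call a nonzero boundary point $x$
of $C_h$ \textit{curved} if $\nabla h(x)\ne0$ and $h$ does not vanish on any
two-dimensional subspace of $V$ containing $x$. By Lemma \ref{lem:cone}, these
are the smooth boundary points of positive curvature. We call $x$
\textit{admissible} for $h$ if it is curved or lies in the interior of $C_h$.
Let $\cH$ be the set of all forms of degree $d$ that are hyperbolic with respect
to $e$ and satisfy $h(e)=1$. Our main result (Theorem \ref{thm:main}) is the
following.

\begin{Thm*}
Let $D\subseteq\cH\times V$ be a compact set of pairs $(h,x)$ with $x$
admissible for $h$. Then there is a number $N$ with the following property.
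Whenever $D_h=\{x:(h,x)\in D\}$ is nonempty, there is a hyperbolic polynomial
$q$ such that $q\cdot h$ has a definite determinantal representation of size at
most $N$ and $D_h\subseteq C_q$.
\end{Thm*}

No assumption is made on the singularities of $h$ outside $D_h$. Writing
$\spr=\lambda_d-\lambda_1$, we obtain three consequences (Corollaries
\ref{cor:local}--\ref{cor:smooth}).
\begin{itemize}
\item \textit{The conjecture holds locally at curved points.} Near any compact
set of curved points, $C_h$ coincides with a spectrahedral subcone.
\item \textit{Condition \textnormal{(i)} always holds, and \textnormal{(ii)}
holds up to any error, with a uniform bound.} For $\epsilon>0$ there is a number
$N(n,d,\epsilon)$ such that every $h\in\cH$ divides $\det A$ for a symmetric
pencil of at most this size with $A(e)=I$ and
\[\lambda_1(x)-\epsilon\cdot\spr(x)\ \le\ \lambda_{\min}(A(x))\ \le\ \lambda_1(x)
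\qquad\text{for all }x\in V.\]
\item \textit{A gap between the first two eigenvalues suffices.} If
$\lambda_2-\lambda_1\ge\delta\cdot\spr$ on $V$ with $\delta>0$, then $C_h$ is
spectrahedral, of a size bounded in terms of $n$, $d$ and $\delta$. This covers
the smooth cones of \cite{NS}.
\end{itemize}

By \cite{OA1}, admissibility cannot simply be dropped from the theorem, and one
cannot take $\epsilon=0$. We do not decide which singular or flat boundary
points are actual obstructions, and our bounds are not explicit. Note that the
results do not follow from \cite{Kum} or \cite{KN} by smoothing $h$, since those
papers give no control of the size as the polynomial degenerates.

The paper is arranged as follows. Section \ref{sec:prelim} collects facts about
hyperbolicity cones and provides a smooth parameter space for hyperbolic
polynomials. In Section \ref{sec:bez} we resolve the singularities of the
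resulting family of hypersurfaces and define B\'ezoutians with values in linear
forms. The new ingredient is in Section \ref{sec:hyp}. There we show that on
this one resolution, B\'ezoutians exist for every admissible direction, and a
separation argument then yields a positive one. Sections \ref{sec:det} and
\ref{sec:pos} convert it into pencils. For this last part we follow the strategy
of \cite{KN}. The ideas of gluing fields of supporting linear forms on the
complex hypersurface, applying Quillen's theorem, and using the uniqueness of
Hermitian Gram matrices all come from that paper.

\section{Preliminaries and Notation}\label{sec:prelim}
If $n\le1$ or $d=1$, then $h$ is a product of real linear forms and a diagonal
pencil proves all our claims. We therefore assume $n,d\ge2$, and we take
$e=(1,0,\dots,0)$. We write $\lambda_i(h,x)$ when $h$ varies. These functions
are continuous on $\cH\times V$.

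We use the following results of G\aa rding \cite{Gar}. The function $\lambda_1$
is concave in $x$. The form $h$ is hyperbolic with respect to every interior
point of $C_h$. If all eigenvalues of $u$ vanish, then $h(x+u)=h(x)$ for all
$x$. Let $\Aff$ be the affine space of all forms of degree $d$ with $h(e)=1$.
The set $\cH\subseteq\Aff(\R)$ is semialgebraic, and by Nuij's theorem
\cite{Nuij} it is the closure of its interior.

The next lemma is classical.

\begin{Lemma}\label{lem:mult}
Let $f=t^\mu+a_1(u)t^{\mu-1}+\dots+a_\mu(u)$, where the $a_j$ are real analytic
germs vanishing at $u=0$. If $f$ has only real roots for all small real $u$,
then $f$ has multiplicity $\mu$ at the origin.
\end{Lemma}

\begin{proof}
The sum of the squares of the roots is analytic, nonnegative and zero at the
origin. Hence it is $O(|u|^2)$. So all roots are $O(|u|)$, and $a_j=O(|u|^j)$.
\end{proof}

By Weierstrass preparation it follows that a real zero $x$ of $h\in\cH$ is
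smooth if and only if $0$ is a simple eigenvalue of $x$. Thus $\lambda_1$ is
analytic in $(h,x)$ near a smooth boundary point. Part (c) of the next lemma is
essentially due to Netzer and Sanyal \cite{NS}.

\begin{Lemma}\label{lem:cone}
Let $h\in\cH$.
\begin{enumerate}[(a)]
\item For $x\in C_h$ and $v\in V$, the polynomial $h(v+tx)$ is zero or has only
real roots.
\item If $x,x'$ are admissible, then $x+x'$ is an interior point unless $x'$ is
a positive multiple of $x$. In particular, the admissible points form a convex
set.
\item A smooth boundary point $x$ is curved if and only if the kernel of the
Hessian of $\lambda_1$ at $x$ is exactly $\Span(x,e)$. In particular, the pairs
$(h,x)$ with $x$ curved form an open subset of
$\{(h,x)\in\cH\times V:\lambda_1(h,x)=0\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) This holds for interior points $x$ and extends to $C_h$ by Hurwitz's
theorem.

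(b) If $\lambda_1(x+x')=0$, then by concavity $\lambda_1$ vanishes on the
segment from $x$ to $x'$. So $x$ is curved and $h$ vanishes on $\Span(x,x')$,
which forces $x'\in\R x$. If $x'$ were a negative multiple of $x$, then all
$d\ge2$ eigenvalues of $x$ would vanish and $x$ would be singular.

(c) The Hessian is negative semidefinite and its kernel contains $x$ and $e$.
Suppose that $h$ vanishes on a plane $\Span(x,u)$. Then $u\notin\Span(x,e)$, and
$\lambda_1(x+su)=0$ for small $s$. So $u$ lies in the kernel.

Now let $x$ be curved and $u\notin\Span(x,e)$. After adding a multiple of $e$ to
$u$, the function $\phi(s)=-\lambda_1(x+su)$ vanishes at $0$ to some order
$k\ge2$. This order is finite because $x$ is curved. Suppose that $k\ge3$. For
small real $\eta$ of a suitable sign, the equation $\phi(s)=\eta s$ then has a
small nonreal solution $s$. Since $h(x+su+\phi(s)e)=0$, the number $1/s$ is a
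nonreal root of $h(u+\eta e+tx)$. This polynomial is not zero because $x$ is
curved, and we have contradicted (a). Hence $k=2$, and $u$ is not in the kernel.
\end{proof}

\begin{Lemma}\label{lem:param}
Let $B\subseteq\Aff(\R)$ be an open ball. There are a smooth quasi-projective
$\R$-variety $T$, possibly disconnected, and a morphism $T\to\Aff$,
$\tau\mapsto h_\tau$, with the following properties.
\begin{enumerate}[(a)]
\item $T(\R)$ is compact, and
$\cH\cap B\subseteq\{h_\tau:\tau\in T(\R)\}\subseteq\cH$.
\item The set $T^\circ$ of all $\tau\in T(\R)$ for which $h_\tau$ has no
singular point in $\PP^n(\C)$ is dense in $T(\R)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\cH$ is the closure of its interior, $\cH\cap B$ contains a dense subset
which is a finite union of nonempty sets $U=\{g_1>0,\dots,g_s>0\}$, with
polynomials $g_j$ on $\Aff$. For each such $U$ consider the variety
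$\{(h,u):u_j^2=g_j(h)\text{ for all }j\}$. It is finite and flat over $\Aff$,
and smooth where $g=\prod g_j$ does not vanish. Let $T_U$ be a projective
resolution of it that is an isomorphism over the smooth locus.

Every component of $T_U$ dominates $\Aff$. As $T_U$ is smooth, the nonvanishing
set of any nonzero polynomial on $\Aff$ therefore has dense preimage in
$T_U(\R)$. Applying this to $g$, we see that the proper map
$T_U(\R)\to\Aff(\R)$ has image $\overline U$. So the disjoint union $T$ of the
$T_U$ satisfies (a). Applying it to the discriminant gives (b).
\end{proof}

Finally we fix some notation for Hermitian forms. A \textit{biform} of degree
$m$ is a complex polynomial $F(\zeta,\zeta')$ on $\C^{M+1}\times\C^{M+1}$ that
is homogeneous of degree $m$ in each argument. Its \textit{Gram matrix} is the
unique endomorphism $S$ of $\Sym^m\C^{M+1}$ with
\[F(\zeta,\bar\eta)=\langle S\zeta^{\otimes m},\eta^{\otimes m}\rangle .\]
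We call $F$ \textit{Hermitian} if $S$ is, that is, if $F(\zeta,\bar\zeta)$ is
always real. We call $F$ a \textit{sum of squares} if $S\succeq0$, and a
\textit{strict} one if $S\succ0$. Multiplication by
$\nu(\zeta,\zeta')=\sum_i\zeta_i\zeta_i'$ preserves each of these properties.
When we speak of values or signs of a Hermitian biform, we always refer to
$F(\zeta,\bar\zeta)$.

\section{B\'ezoutians on a Resolution}\label{sec:bez}
We need resolution of singularities in the following form. Recall that for
hypersurfaces, normal flatness along a smooth center means that the multiplicity
is locally constant along it.

\begin{Thm}[Hironaka \cite{Hir}]\label{thm:hir}
Let $Y$ be a reduced hypersurface in a smooth $\R$-variety $W$. There is a
sequence of blow-ups $W_l\to\dots\to W_0=W$ over $\R$, with strict transforms
$Y_j\subseteq W_j$ of $Y$, such that $\tY=Y_l$ is smooth and the following
holds. Each center $Z_j\subseteq W_j$ is smooth and lies in the singular locus
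of $Y_j$, and the multiplicity of $Y_j$ is locally constant along $Z_j$.
\end{Thm}

Fix $T$ as in Lemma \ref{lem:param}. We apply the theorem to
\[Y=\{(\tau,z)\in T\times\PP^n:\ h_\tau(z)=0\}.\]
This hypersurface is reduced, because it contains no whole fiber $\PP^n$ and its
general fibers are smooth. The map $\tY\to Y$ is projective, and it is an
isomorphism over the smooth locus of $Y$. We fix a closed embedding
$\tY\subseteq T\times\PP^M$ over $\R$. We write points of $\tY$ as
$y=(\tau,[\zeta])$, and we let $z(y)$ be the image of $y$ in $\PP^n$.

Let $X$ be the set of complex points of $\tY$ lying over $T(\R)$. It is compact.
Its fibers $X_\tau\subseteq\PP^M(\C)$ are stable under complex conjugation. For
$\tau\in T^\circ$, the fiber $X_\tau$ is isomorphic to the smooth connected
hypersurface $h_\tau=0$.

\begin{Def}\label{def:bez}
A \textit{B\'ezoutian} of degree $m$ is a family of biforms
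$\alpha_\tau(x;\zeta,\zeta')$ of degree $m$, linear in $x\in\C^{n+1}$ and with
coefficients continuous in $\tau\in T(\R)$, such that
\begin{equation}\label{eq:bez}
\alpha_\tau(z(y);\zeta,\zeta')=\alpha_\tau(z(y');\zeta,\zeta')=0
\end{equation}
for all $y=(\tau,[\zeta])$ and $y'=(\tau,[\zeta'])$ in $X$, and such that
$\alpha_\tau(x;-,-)$ is Hermitian for all real $x$. Its \textit{value} at $y$ is
the linear form $\alpha(y)\in V^*$ given by
\[\alpha(y)(x)=\alpha_\tau(x;\zeta,\bar\zeta)/|\zeta|^{2m}.\]
We call $\alpha$ \textit{symmetric} if it is invariant under exchanging $\zeta$
and $\zeta'$.
\end{Def}

\begin{Remark}
If $z(y)$ and $z(y')$ are distinct and collinear with $e$, then \eqref{eq:bez}
gives $\alpha_\tau(e;\zeta,\zeta')=0$. This vanishing is the characteristic
property of the B\'ezoutians in \cite{Kum}, and it explains the name.
\end{Remark}

\begin{Remark}\label{rem:module}
Multiplication by $\nu$ raises the degree of a B\'ezoutian and does not change
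its values. So the functions $y\mapsto\alpha(y)$ form a real vector space. It is
a module over the algebra $\cA$ of all functions
$\chi_\tau(\zeta,\bar\zeta)/|\zeta|^{2m}$, where $\chi_\tau$ is a continuous
family of Hermitian biforms of some degree $m$. This algebra separates the
points of $X$. By the Stone--Weierstrass theorem it is dense in the algebra of
continuous real functions on $X$.
\end{Remark}

B\'ezoutians can be constructed locally. Let $P=\tY\times_T\tY$. For $y\in X$,
the pair $(y,\bar y)$ is a complex point of $P$. Near this point, let $z$ and
$z'$ be lifts to $\C^{n+1}\smallsetminus\{0\}$ of the two maps $P\to\PP^n$.

\begin{Lemma}\label{lem:serre}
Let $y\in X$ and $x\in V$. Suppose that there is a holomorphic germ $k$ on $P$
at $(y,\bar y)$, with values in $(\C^{n+1})^*$, such that $k(z)=k(z')=0$ and
$k(x)$ is a unit. Then there is a B\'ezoutian with $\alpha(y)(x)\ne0$.
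\end{Lemma}

\begin{proof}
The equations $k(z)=k(z')=0$ define a coherent subsheaf $\cR$ of
$\mathcal O_{P_\C}^{\,n+1}$. The analytic local ring is flat over the algebraic
one, so every holomorphic solution is a holomorphic linear combination of
algebraic solutions. We may therefore take $k$ in the stalk of $\cR$.

Let $U\subseteq T$ be an affine neighborhood of the image of $y$. By Serre's
theorems, for large $m$ the sheaf $\cR(m,m)$ is generated over $U$ by global
sections, and these are given by biforms with coefficients in $\C[U]$. One of
them does not vanish on $x$ at $(y,\bar y)$, and after scaling this value is
positive. Multiply it by a nonnegative continuous function with compact support
in $U(\R)$ that equals $1$ at the image of $y$. The resulting family $\beta$
satisfies \eqref{eq:bez}. So does
$\overline{\beta_\tau(\bar x;\bar\zeta',\bar\zeta)}$, since $X_\tau$ is stable
under conjugation. The sum of the two families is the required B\'ezoutian.
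\end{proof}

\section{B\'ezoutians and Hyperbolicity}\label{sec:hyp}
For the moment let $Y\subseteq W$ and $\tY$ be arbitrary as in Theorem
\ref{thm:hir}. Let $(t,u)=(t,u_1,\dots,u_s)$ be real analytic coordinates on $W$
centered at a point $p\in Y(\R)$. We say that $Y$ is \textit{real fibered} in
these coordinates if it is defined near $p$ by a polynomial $f$ that satisfies
the hypotheses of Lemma \ref{lem:mult}.

Let $y\in\tY(\C)$ lie over $p$. For a function $g$ that is holomorphic near $y$
and $\bar y$, we write $g$ and $g'$ for its pullbacks to $\tY\times\tY$ along
the two projections. We put $\Delta g=g-g'$.

\begin{Prop}\label{prop:key}
If $Y$ is real fibered in the coordinates $(t,u)$, then
\[\Delta t\in(\Delta u_1,\dots,\Delta u_s)\]
in the ring of holomorphic germs on $\tY\times\tY$ at $(y,\bar y)$.
\end{Prop}

This is an algebraic counterpart of Bronshtein's theorem \cite{Bro} that the
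roots of a smooth family of real-rooted polynomials are Lipschitz. Blow-ups were
applied to such families by Kurdyka and Paunescu \cite{KP}. Identities like
\eqref{eq:arf} below are familiar from the theory of Arf rings \cite{Lip}.

\begin{proof}
Let $J=(\Delta u_1,\dots,\Delta u_s)$. This ideal contains $\Delta g$ for every
analytic function $g(u)$. So we may change the coordinates $u$, and we may add a
function of $u$ to $t$. In particular we may assume that $a_1=0$. If $\mu=1$,
then $t$ vanishes on $Y$ and we are done.

We use induction on the number $l$ of blow-ups. If $l=0$, then $\mu=1$ by Lemma
\ref{lem:mult}. So let $l>0$ and $\mu\ge2$. If $p\notin Z_0$, the induction
hypothesis applies directly. Assume that $p\in Z_0$. By Lemma \ref{lem:mult},
$f$ has multiplicity $\mu$ at $p$, and hence along $Z_0$ near $p$. Thus
$\partial_t^{\mu-1}f=\mu!\,t$ vanishes on $Z_0$. As $Z_0$ is smooth and defined
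over $\R$, we can choose the real coordinates $u$ so that
$Z_0=\{t=u_1=\dots=u_r=0\}$. Then
\[a_j\in(u_1,\dots,u_r)^j\quad\text{for all }j,\]
and $r\ge1$ because $Y$ is reduced.

It follows that $Y_1$ misses the point $[t:u_1:\dots:u_r]=[1:0:\dots:0]$ of the
exceptional fiber over $p$. After renumbering, the image $p_1\in Y_1$ of $y$
therefore lies in the chart with coordinates
\[t_1=t/u_1,\qquad u_1,\qquad \theta_i=u_i/u_1\ \ (2\le i\le r),\qquad
u_{r+1},\dots,u_s .\]
In this chart $Y_1$ is defined by
$f_1=t_1^\mu+\sum_j(a_j/u_1^j)\,t_1^{\mu-j}$. For real values of the remaining
coordinates, $f_1$ has only real roots. This is clear if $u_1\ne0$, and it
follows by continuity if $u_1=0$. We have the identities
\begin{equation}\label{eq:arf}
u_1\Delta\theta_i=\Delta u_i-\theta_i'\,\Delta u_1\in J,\qquad
\Delta t=u_1\Delta t_1+t_1'\,\Delta u_1 .
\end{equation}
So it suffices to show that $u_1\Delta t_1\in J$.

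If some $\theta_i(p_1)$ is not real, then $\Delta\theta_i$ is a unit at
$(y,\bar y)$. Then $u_1\in J$ by \eqref{eq:arf}, and we are done. Otherwise
$t_1(p_1)$ is real as well, so $p_1$ is a real point. By Weierstrass
preparation, $Y_1$ is real fibered in the coordinates above, translated to
$p_1$. By induction, $\Delta t_1$ lies in the ideal generated by $\Delta u_1$,
the $\Delta\theta_i$ and $\Delta u_{r+1},\dots,\Delta u_s$. Multiplying by $u_1$
and using \eqref{eq:arf}, we get $u_1\Delta t_1\in J$.
\end{proof}

We return to the family of Section \ref{sec:bez}. The resolution was chosen
without reference to a direction, so we can apply the proposition to every
direction in turn.

\begin{Cor}\label{cor:exist}
Let $y\in X$ lie over $\tau_0$, and let $x$ be admissible for $h_{\tau_0}$ with
$[x]\ne z(y)$. Then there is a B\'ezoutian with $\alpha(y)(x)\ne0$.
\end{Cor}

\begin{proof}
We construct $k$ as in Lemma \ref{lem:serre}. Let $z_0$ represent $z(y)$. Note
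that $h_{\tau_0}$ vanishes on no two-dimensional subspace of $V$ containing $x$.

Suppose first that $z(y)$ is not real. Then $z_0,\bar z_0,x$ are linearly
independent. Otherwise we could rescale $z_0$ to the form $v+ix$, with $v$ real
and independent of $x$, and $i$ would be a root of the nonzero polynomial
$h_{\tau_0}(v+tx)$. This contradicts Lemma \ref{lem:cone}(a). So the equations
$k(z)=k(z')=0$, $k(x)=1$ have a holomorphic solution.

Now let $z_0$ be real. Put $x(\tau)=x$ if $x$ is an interior point, and
$x(\tau)=x-\lambda_1(h_\tau,x)e$ if $x$ is curved. For real $\tau$ near
$\tau_0$, this vector is analytic in $\tau$ and lies in $C_{h_\tau}$. Extend
$z_0,x$ to a basis of $V$ by vectors $b_1,\dots,b_{n-1}$, and write
\[z=z_0+t\,x(\tau)+\textstyle\sum_i u_ib_i .\]
Together with coordinates on $T$, the functions $t$ and $u_i$ are coordinates on
$T\times\PP^n$. The polynomial $h_{\tau_0}(z_0+tx)$ is not zero. So by
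Weierstrass preparation and Lemma \ref{lem:cone}(a), $Y$ is real fibered in
these coordinates. On $P$ we have $\tau=\tau'$. Hence Proposition
\ref{prop:key} gives $\Delta t=\sum_ig_i\Delta u_i$ on $P$, with holomorphic
germs $g_i$. Define $k$ by
\[k(x(\tau))=1,\qquad k(b_i)=-g_i,\qquad k(z_0)=\textstyle\sum_ig_iu_i-t .\]
Then $k(z)=0$ and $k(z')=\sum_ig_i\Delta u_i-\Delta t=0$, and $k(x)$ is a unit.
\end{proof}

From now on we fix a compact set
\[K=K^{\mathrm i}\cup K^{\mathrm b}\subseteq T(\R)\times V .\]
Here $K^{\mathrm i}$ is a compact set of pairs $(\tau,x)$ with $x$ in the
interior of $C_{h_\tau}$, and it contains $T(\R)\times\{e\}$. The set
$K^{\mathrm b}$ is a compact set of pairs with $x$ curved for $h_\tau$. Let $E$
be the compact set of all $(y,x)$ with $y=(\tau,[\zeta])\in X$ and
$(\tau,x)\in K$. On $E$ we consider the function
\[\rho(y,x)=\dist(z(y),[x])^2,\]
using the Fubini--Study distance. Its zeros are called \textit{contact points}.
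If $(y,x)$ is a contact point, then $x$ is curved. So $(\tau,[x])$ is a smooth
real point of $Y$, and $y$ is the unique point of $\tY$ above it. In particular
$y$ is real.

\begin{Lemma}\label{lem:contact}
Let $\alpha$ be a B\'ezoutian.
\begin{enumerate}[(a)]
\item There is a constant $c'$ with $|\alpha(y)(x)|\le c'\rho(y,x)$ on $E$.
\item If $(y_0,x_0)$ is a contact point, then $\alpha(y_0)$ is a multiple of the
differential of $\lambda_1$ at $x_0$.
\item If moreover $\alpha$ is symmetric and $\alpha(y_0)(e)>0$, then
$\alpha(y)(x)\ge c\rho(y,x)$ near $(y_0,x_0)$ for some $c>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $(y_0,x_0)$ be a contact point over $\tau_0$. Extend $x_0,e$ to a basis of
$V$ by $b_1,\dots,b_{n-1}$. For $\tau$ near $\tau_0$ put
\[\phi_\tau(u)=-\lambda_1\bigl(h_\tau,\,x_0+\textstyle\sum_iu_ib_i\bigr),\qquad
z_\tau(u)=x_0+\sum_iu_ib_i+\phi_\tau(u)e,\]
extended holomorphically to small $u\in\C^{n-1}$. This parametrizes the
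hypersurface $h_\tau=0$ near $[x_0]$. It lifts to a parametrization
$\zeta_\tau(u)$ of $X$ near $y_0$, which we take to be real for real $u$. By
Lemma \ref{lem:cone}(c), the Hessian of $\phi_{\tau_0}$ at $0$ is positive
definite. If $(y,x)\in E$ is close to $(y_0,x_0)$, then
$(\tau,x)\in K^{\mathrm b}$. So $x$ equals $z_\tau(w)$ for some small real $w$,
up to a factor close to $1$.

Let $k(u,u')$ be the linear form
$\alpha_\tau(-;\zeta_\tau(u),\zeta_\tau(u'))$. It annihilates $z_\tau(u)$ and
$z_\tau(u')$. Thus $F=k(u,u')(z_\tau(w))$ vanishes for $u=w$ and for $u'=w$, and
Taylor's formula gives
\[F=(u-w)^{\mathrm T}\,G(\tau,w,u,u')\,(u'-w)\]
with a continuous matrix $G$. Put $u'=\bar u$. Since $\rho$ is comparable to
$|u-w|^2$, we obtain (a) near each contact point. By compactness it holds on all
of $E$.

Differentiating $k(u,u')(z_\tau(u')-z_\tau(u))=0$ with respect to $u'$ at $u'=u$
shows that $k(u,u)$ annihilates the tangent hyperplane at $z_\tau(u)$. This
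proves (b). It also shows that
\[F|_{u'=u}=k(u,u)(e)\cdot
\bigl(\phi_\tau(w)-\phi_\tau(u)-\nabla\phi_\tau(u)\cdot(w-u)\bigr).\]
If $\alpha$ is symmetric, then so is $G(\tau_0,0,0,0)$, which is the matrix of
mixed second derivatives of $F$. By the last formula it equals
$\frac12k(0,0)(e)$ times the Hessian of $\phi_{\tau_0}$. Under the hypotheses of
(c) it is therefore real, symmetric and positive definite, and (c) follows from
the continuity of $G$.
\end{proof}

\begin{Thm}\label{thm:positive}
There are a B\'ezoutian $\alpha$ and a constant $c>0$ such that
$\alpha(y)(x)\ge c\rho(y,x)$ on $E$.
\end{Thm}

\begin{proof}
Fix $y_0\in X$ over $\tau_0$, and let $K_0=\{x:(\tau_0,x)\in K\}$. We first find
a B\'ezoutian that satisfies such an inequality for all $(y,x)\in E$ with $y$
near $y_0$. As $E$ is compact, it is enough to check the inequality near each
point $(y_0,x)$ with $x\in K_0$.

Suppose that no point of $K_0$ represents $z(y_0)$. By Lemma \ref{lem:cone}(b),
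all points of $\conv K_0$ are admissible, and those on the boundary of the cone
are multiples of points of $K_0$. So none of them represents $z(y_0)$. Let
$L\subseteq V^*$ be the subspace of all values $\alpha(y_0)$. By Corollary
\ref{cor:exist}, the compact convex set $\conv K_0$ is disjoint from $L^\perp$.
By separation, some element $\alpha(y_0)$ of $L$ is strictly positive on $K_0$.
This $\alpha$ works by continuity.

Suppose instead that $z(y_0)=[x_0]$ with $x_0\in K_0$. Corollary
\ref{cor:exist} provides a B\'ezoutian with $\alpha(y_0)(e)=1$. Symmetrizing it
in $\zeta,\zeta'$ does not change its value at the real point $y_0$. By Lemma
\ref{lem:contact}(b), $\alpha(y_0)$ is the differential of $\lambda_1$ at $x_0$.
By concavity and homogeneity, this linear form is an upper bound for
$\lambda_1$. If $x\in K_0$ is not a positive multiple of $x_0$, then Lemma
\ref{lem:cone}(b) gives
\[\alpha(y_0)(x)=\alpha(y_0)(x+x_0)\ge\lambda_1(x+x_0)>0 .\]
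The remaining points $(y_0,x)$ are contact points, and there Lemma
\ref{lem:contact}(c) applies.

Now cover $X$ by finitely many such neighborhoods, with B\'ezoutians $\alpha_j$,
and let $\psi_j$ be a subordinate partition of unity. Then
$\sum_j\psi_j(y)\alpha_j(y)(x)\ge2c\rho(y,x)$ on $E$ for some $c>0$. By Remark
\ref{rem:module} there are $\chi_j\in\cA$ with $|\chi_j-\psi_j|\le\eta$, for any
given $\eta>0$. By Lemma \ref{lem:contact}(a), replacing $\psi_j$ by $\chi_j$
changes the sum by at most $\eta\sum_jc_j'\,\rho$. So $\sum_j\chi_j\alpha_j$ has
the required property if $\eta$ is small.
\end{proof}

\section{B\'ezoutians and Determinantal Representations}\label{sec:det}

\begin{Def}
A B\'ezoutian $\alpha$ is \textit{nice} if for every $(\tau,x)\in K$ the biform
$\alpha_\tau(x;-,-)$ agrees on $X_\tau$ with a sum of squares of the same
degree, which can be chosen strict if $(\tau,x)\in K^{\mathrm i}$.
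\end{Def}

\begin{Thm}\label{thm:pencil}
Suppose that there is a nice B\'ezoutian of degree $m$. Then for every
$\tau\in T^\circ$ there is a real symmetric pencil $A$ of size at most
$2\binom{M+m}{m}$ such that $A(e)=I$, the form $h_\tau$ divides $\det A$, and
$A(x)\succeq0$ whenever $(\tau,x)\in K$.
\end{Thm}

\begin{proof}
Let $L\subseteq\Sym^m\C^{M+1}$ be the span of the vectors $\zeta^{\otimes m}$
with $[\zeta]\in X_\tau$. Let $A(x)$ be the compression to $L$ of the Gram
matrix of $\alpha_\tau(x;-,-)$. It is linear in $x$, and Hermitian for real $x$.

A Hermitian form on $L$ is determined by its values on these vectors
$\zeta^{\otimes m}$. Indeed, $X_\tau$ is a connected complex manifold, so a
biform that vanishes at all pairs $(\zeta,\bar\zeta)$ with $[\zeta]\in X_\tau$
vanishes on $X_\tau\times X_\tau$ by the identity theorem. For $(\tau,x)\in K$,
the matrix $A(x)$ is therefore the compression of the Gram matrix of a sum of
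squares. Hence $A(x)\succeq0$, and $A(e)\succ0$.

Let $y=(\tau,[\zeta])\in X$ and let $z$ represent $z(y)$. By \eqref{eq:bez} we
have $\langle A(z)\zeta^{\otimes m},\eta^{\otimes m}\rangle=0$ for all
$[\eta]\in X_\tau$. So $A(z)\zeta^{\otimes m}=0$. Thus $\det A$ vanishes on the
complex zero set of the irreducible form $h_\tau$, and $h_\tau$ divides
$\det A$. Passing to the underlying real vector space of $L$ makes the pencil
real symmetric and squares its determinant. A congruence then achieves $A(e)=I$.
\end{proof}

It remains to show that the B\'ezoutian of Theorem \ref{thm:positive} becomes
nice after multiplication by a power of $\nu$.

\section{A Hermitian Positivstellensatz}\label{sec:pos}
The scalar case of the following theorem is due to Quillen \cite{Qui}. For the
matrix case see Catlin and D'Angelo \cite{CD} and \cite{DA}.

\begin{Thm}\label{thm:quillen}
Let $H$ be a square matrix of biforms of a common degree such that
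$H(\zeta,\bar\zeta)$ is Hermitian and positive definite for all $\zeta\ne0$.
Then there are $r\ge0$ and a rectangular matrix $Q(\zeta)$ of holomorphic forms
of a common degree such that
$|\zeta|^{2r}H(\zeta,\bar\zeta)=Q(\zeta)^*Q(\zeta)$.
\end{Thm}

We need a version that allows one zero. Its proof uses a correction term taken
from \cite{KN}.

\begin{Lemma}\label{lem:zero}
Let $F$ be a Hermitian biform of degree $m\ge2$ whose Gram matrix annihilates
$a^{\otimes m}$, where $a\ne0$. Suppose that $F$ is positive on
$\PP^M(\C)\smallsetminus\{[a]\}$ and that its quadratic term at $[a]$ is
positive definite. Then for some $r$ the Gram matrix of $\nu^rF$ is positive
semidefinite with kernel $\C a^{\otimes(m+r)}$.
\end{Lemma}

\begin{proof}
After a unitary change of coordinates we may assume that $a=(1,0,\dots,0)$. Let
$u=(\zeta_1,\dots,\zeta_M)^{\mathrm T}$. By hypothesis $F=u^*Hu$ for a Hermitian
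matrix $H$ of biforms of degree $m-1$, and $H$ is positive definite at $a$. The
matrix
\[H'=|\zeta|^{2(m-2)}\bigl(|u|^2I-uu^*\bigr)\]
is positive semidefinite, and its kernel is $\C u$ if $u\ne0$. So at every
$\zeta\ne0$, the matrix $H$ is positive definite on the kernel of $H'$. By
compactness, $H+sH'-\eta|\zeta|^{2(m-1)}I$ is positive definite for all
$\zeta\ne0$ if $s$ is large and $\eta>0$ is small. Since $u^*H'u=0$, Theorem
\ref{thm:quillen} gives
\[|\zeta|^{2r}F=|Qu|^2+\eta\,|\zeta|^{2(m+r-1)}|u|^2 .\]
Both Gram matrices on the right are positive semidefinite and annihilate
$a^{\otimes(m+r)}$. The second is positive definite on the orthogonal complement
of this vector.
\end{proof}

\begin{Thm}\label{thm:nice}
There is a nice B\'ezoutian.
\end{Thm}

\begin{proof}
Let $\alpha$ be as in Theorem \ref{thm:positive}, of degree $m$. We show that
$\nu^r\alpha$ is nice for large $r$. The condition at a point of $K$ persists
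when $r$ increases. By compactness, it is enough to find an $r$ that works near
a given point $(\tau_0,x_0)\in K$. Write $F_{\tau,x}=\alpha_\tau(x;-,-)$.

Over an affine neighborhood of $\tau_0$, choose generators $g_j(\tau,\zeta)$ of
the ideal of $\tY$ that are homogeneous of degree $m_j$ in $\zeta$. We may
assume that $m\ge2$ and $m\ge m_j$ for all $j$. The biform
\[G_\tau=\textstyle\sum_j|\zeta|^{2(m-m_j)}\,|g_j(\tau,\zeta)|^2\]
is nonnegative and vanishes exactly on $X_\tau$.

First let $(\tau_0,x_0)\in K^{\mathrm i}$. Then $F_{\tau_0,x_0}$ is positive on
$X_{\tau_0}$. So $F_{\tau_0,x_0}+sG_{\tau_0}-\eta\nu^m$ is positive on
$\PP^M(\C)$ for large $s$ and small $\eta>0$. By Theorem \ref{thm:quillen},
there is an $r$ such that $\nu^r(F_{\tau,x}+sG_\tau)$ is a strict sum of squares
at $(\tau_0,x_0)$. This is an open condition.

Now let $(\tau_0,x_0)\in K^{\mathrm b}$. Since $K^{\mathrm i}$ is closed, all
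nearby points $(\tau,x)$ of $K$ lie in $K^{\mathrm b}$. For these, let
$a=a(\tau,x)$ be a real unit vector that represents the point of $X_\tau$ above
$[x]$ and depends continuously on $(\tau,x)$. Let $S$ be the Gram matrix of
$F_{\tau,x}$, and let $\Pi$ be the orthogonal projection with kernel
$\C a^{\otimes m}$. By \eqref{eq:bez}, $Sa^{\otimes m}$ is orthogonal to
$\zeta^{\otimes m}$ for all $[\zeta]\in X_\tau$. So the biform
$F^\flat_{\tau,x}$ with Gram matrix $\Pi S\Pi$ agrees with $F_{\tau,x}$ on
$X_\tau$. The same is true of
\[\Phi_{\tau,x}=F^\flat_{\tau,x}+sG_\tau ,\]
and the Gram matrices of both summands annihilate $a^{\otimes m}$.

Consider the parameter $(\tau_0,x_0)$. The Taylor expansions of $F^\flat$ and
$G$ at $[a]$ begin with Hermitian quadratic terms. The morphism $\tY\to T$ is
smooth at this point, so the differentials of the $g_j(\tau_0,-)$ cut out the
tangent space of $X_{\tau_0}$. Hence the quadratic term of $G$ is positive
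semidefinite with this tangent space as its kernel. On this tangent space the
quadratic term of $F^\flat$ is positive definite, by Theorem \ref{thm:positive}
and because $X_{\tau_0}\to\PP^n$ is an embedding near $[a]$. So for large $s$
the quadratic term of $\Phi_{\tau_0,x_0}$ is positive definite, and
$\Phi_{\tau_0,x_0}$ is positive in a punctured neighborhood of $[a]$. Since
$F^\flat$ is positive on $X_{\tau_0}\smallsetminus\{[a]\}$, a further increase
of $s$ makes $\Phi_{\tau_0,x_0}$ positive outside this neighborhood as well.

By Lemma \ref{lem:zero} there is an $r$ such that, at $(\tau_0,x_0)$, all
eigenvalues but one of the Gram matrix of $\nu^r\Phi_{\tau,x}$ are positive.
This remains true for nearby $(\tau,x)\in K$. The remaining eigenvalue is zero,
because the matrix annihilates $a(\tau,x)^{\otimes(m+r)}$. So
$\nu^r\Phi_{\tau,x}$ is a sum of squares.
\end{proof}

We can now prove the main theorem.

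\begin{Thm}\label{thm:main}
Let $D\subseteq\cH\times V$ be a compact set of pairs $(h,x)$ with $x$
admissible for $h$. Then there is a number $N$ with the following property.
Whenever $D_h\ne\emptyset$, there is a real symmetric pencil $A$ of size at most
$N$ with $A(e)=I$ such that $h$ divides $\det A$ and
\[D_h\subseteq\{x:A(x)\succeq0\}\subseteq C_h .\]
In particular, $q=(\det A)/h$ is hyperbolic and $D_h\subseteq C_q$.
\end{Thm}

\begin{proof}
Choose $T$ as in Lemma \ref{lem:param}, for a ball that contains the projection
of $D$ to $\cH$. We first enlarge $D$ slightly. Let
$\Gamma=\{(h,x)\in\cH\times V:\lambda_1(h,x)=0\}$ and consider the retraction
\[\pi:\cH\times V\to\Gamma,\qquad \pi(h,x)=(h,\,x-\lambda_1(h,x)e).\]
By Lemma \ref{lem:cone}(c), the set $D\cap\Gamma$ has a compact neighborhood
$D^{\mathrm b}$ in $\Gamma$ that consists of curved pairs. The points of $D$
that $\pi$ does not map to the interior of $D^{\mathrm b}$ in $\Gamma$ form a
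compact subset of $\{\lambda_1>0\}$. Let $D^{\mathrm i}$ be a compact
neighborhood of this subset in $\{\lambda_1>0\}$. We may assume that
$D^{\mathrm i}$ also contains $\{h_\tau:\tau\in T(\R)\}\times U$, where $U$ is a
small closed ball around $e$. Let $K^{\mathrm i}$ and $K^{\mathrm b}$ be the
preimages of $D^{\mathrm i}$ and $D^{\mathrm b}$ in $T(\R)\times V$. Theorems
\ref{thm:nice} and \ref{thm:pencil} provide a number $N$ and, for each
$\tau\in T^\circ$, a pencil $A_\tau$ of size at most $N$.

Let $D_h\ne\emptyset$. By Lemma \ref{lem:param} there are $\tau_j\in T^\circ$
with $h_{\tau_j}\to h$. The pencils $A_{\tau_j}$ equal $I$ at $e$ and are
positive semidefinite on $U$, so their coefficients are bounded. After passing
to a subsequence, they have the same size and converge to a pencil $A$. Division
with remainder by a polynomial that is monic in $x_0$ is continuous. Hence $h$
divides $\det A$. In particular, every eigenvalue of $x$ is an eigenvalue of
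$A(x)$, which gives the second inclusion.

Let $x\in D_h$. If $\pi(h,x)$ is not in the interior of $D^{\mathrm b}$, then
$(\tau_j,x)\in K^{\mathrm i}$ for large $j$, so $A(x)\succeq0$. Otherwise
$\pi(h_{\tau_j},x)\in D^{\mathrm b}$ for large $j$. Then
$A_{\tau_j}(x)\succeq\lambda_1(h_{\tau_j},x)I$, and in the limit
$A(x)\succeq\lambda_1(h,x)I\succeq0$.
\end{proof}

\begin{Cor}\label{cor:local}
Let $h$ be hyperbolic and let $Z$ be a compact set of curved points of $C_h$.
Then there is a spectrahedral cone contained in $C_h$ that coincides with $C_h$
in a neighborhood of $Z$.
\end{Cor}

\begin{proof}
By Lemma \ref{lem:cone}(c), a small compact neighborhood of $Z$ in $C_h$
consists of admissible points. Apply Theorem \ref{thm:main} to it.
\end{proof}

For the last two statements we normalize $h$. The mean of the eigenvalues is a
linear form with value $1$ at $e$. We take it as the coordinate $x_0$ and write
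$x=(x_0,x')$. Since $\lambda_d(x)=-\lambda_1(-x)$, the function
$\spr=\lambda_d-\lambda_1$ is a seminorm of $x'$. If $\spr(0,x')=0$, then all
eigenvalues of $(0,x')$ vanish, and $h$ is invariant under translation by this
vector. Dividing out these vectors only decreases $n$, so we may assume that
$\spr$ is a norm of $x'$. By John's ellipsoid theorem we can choose the
coordinates $x'$ so that
\[|x'|\le\spr(x)\le\sqrt n\,|x'| .\]
The forms normalized in this way make up a closed subset $\cH_1$ of $\cH$. Their
eigenvalues are uniformly bounded on the unit sphere, so $\cH_1$ is compact.

\begin{Cor}\label{cor:approx}
For all $n$, $d$ and $\epsilon>0$ there is a number $N$ with the following
property. Every $h\in\cH$ divides the determinant of a real symmetric pencil $A$
of size at most $N$ with $A(e)=I$ and
\[\lambda_1(x)-\epsilon\cdot\spr(x)\le\lambda_{\min}(A(x))\le\lambda_1(x)
\qquad\text{for all }x\in V .\]
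\end{Cor}

\begin{proof}
Let $D$ be the compact set of all $(h,x)$ with $h\in\cH_1$, $|x|=1$ and
$\lambda_1(x)\ge\epsilon\cdot\spr(x)$. For such a pair, $\lambda_1(x)=0$ would
imply $x=0$. So $D$ consists of interior points, and Theorem \ref{thm:main}
applies. For every $x\in V$, the vector
$x-(\lambda_1(x)-\epsilon\cdot\spr(x))e$ is a nonnegative multiple of a point of
$D_h$. This gives the lower bound. The upper bound holds because $h$ divides
$\det A$.
\end{proof}

\begin{Cor}\label{cor:smooth}
For all $n$, $d\ge2$ and $\delta>0$ there is a number $N$ with the following
property. If $h\in\cH$ satisfies $\lambda_2-\lambda_1\ge\delta\cdot\spr$ on $V$,
then $C_h$ is defined by a linear matrix inequality of size at most $N$. In
particular, $C_h$ is spectrahedral whenever its nonzero boundary points are
smooth points of $h$.
\end{Cor}

\begin{proof}
The forms in $\cH_1$ that satisfy the inequality make up a compact set. For such
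a form, every nonzero boundary point has $0$ as a simple eigenvalue and is
therefore smooth. We claim that it is also curved. Suppose that $h$ vanishes on
a two-dimensional subspace $L$ that contains a nonzero boundary point. Near a
smooth boundary point, the real zero set of $h$ coincides with $\partial C_h$.
So $\partial C_h$ meets the connected set $L\smallsetminus\{0\}$ in a nonempty
open and closed subset, and $L\subseteq C_h$. Then all eigenvalues vanish on
$L$, a contradiction. Now apply Theorem \ref{thm:main} to the set of all $(h,x)$
with $h$ as above, $x\in C_h$ and $|x|=1$.

For the last statement, note that $\lambda_2-\lambda_1$ is positively
homogeneous and invariant under translation by $e$. If all nonzero boundary
points are smooth, then it is positive outside $\R e$. So it is bounded below by
a positive multiple of $\spr$.
\end{proof}

\end{document}
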